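\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\blob}{\rule[.2ex]{.8ex}{.8ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Arho}{C^{\om}_{\rho}}
\newcommand{\strip}{\mathcal{S}_\rho}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\LE}[1]{L^{(#1)}}
\newcommand{\LS}[1]{\Lambda^{(#1)}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
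\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quasiperiodic cocycles with arbitrary frequency vector]{Positivity and continuity of the Lyapunov exponents for higher dimensional cocycles with arbitrary frequency vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study analytic $m$-dimensional cocycles over a translation of the torus $\T^\nu$, where $m$, $\nu$ and the frequency vector are arbitrary. If the $d\times d$ upper left block of the cocycle is $\la V(x)$, with $\det V\not\equiv0$, we prove that the sum of the $d$ largest Lyapunov exponents equals $d\log\la+\int\log\abs{\det V}+O(\la^{-\kappa})$, uniformly over all frequency vectors. In particular, each of these exponents is at least $\log\la-C$. The error term is explicit, and in general it is optimal up to a power of $\log\la$. The result applies to band lattice Schr\"odinger operators, uniformly in the energy. By the same method we show that all Lyapunov exponents of analytic cocycles on $\T^\nu$ are jointly continuous in the cocycle and the frequency, at every rationally independent frequency vector.
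\end{abstract}

\maketitle

\section{Introduction, definitions and notations}\label{intro}

This paper is about analytic quasiperiodic cocycles in which a $d\times d$ block is multiplied by a large coupling constant $\la$. For cocycles over a rotation of the circle, P.~Duarte and S.~Klein \cite{DK1} proved that the $d$ largest Lyapunov exponents are at least $\log\la-C$ when $\la\ge\la_0$, where $\la_0$ and $C$ do not depend on the frequency. We extend their theorem to translations of tori of any dimension, still with constants independent of the frequency. We also sharpen the lower bound to an asymptotic formula with a power law error.

For Schr\"odinger cocycles, frequency independent lower bounds go back to M.~Herman \cite{H} (trigonometric polynomials) and to E.~Sorets and T.~Spencer \cite{SS} (analytic functions of one variable). I.~Ya.~Goldsheid and E.~Sorets \cite{GoS} treated a one-frequency band model. The arguments for analytic functions find a complex circle free of zeros of the potential. In several variables there may be no complex torus with this property, and less is known. The closest earlier results are the following.

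\smallskip
$\blob$ J.~Bourgain \cite{B} treated scalar Schr\"odinger cocycles on $\T^\nu$ uniformly in the frequency, following the Diophantine case in \cite{BG}. His lower bound is a fixed fraction of $\log\la$.

$\blob$ Duarte and Klein \cite{DK3} treated cocycles of any dimension on $\T^\nu$, for Diophantine frequencies. Their threshold $\la_0$ depends on the Diophantine constants, and the error in their asymptotic formula is $O(e^{-c(\log\la)^b})$ with $b<1$.

$\blob$ R.~Han and C.~Marx \cite{HM} obtained a frequency independent asymptotic formula for scalar Schr\"odinger cocycles on $\T^1$. Their error is $O(\la^{-2/(2N+1)})$, where $N$ is the largest number of times the potential takes a real value in a complex strip.
\smallskip

Our formula holds for all matrix dimensions, all tori and all frequencies, and it improves the estimate in each of these three settings (see Remark~\ref{rem-rate}).

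A related problem is the joint continuity of the Lyapunov exponents in the cocycle and the frequency. On $\T^1$ it was proved by J.~Bourgain and S.~Jitomirskaya \cite{BJ} for Schr\"odinger cocycles, and by A.~Avila, S.~Jitomirskaya and C.~Sadel \cite{AJS} in general. On $\T^\nu$ it is known for $2\times2$ cocycles that are not identically singular, by work of Bourgain \cite{B} and M.~Powell \cite{P}. For larger matrices, continuity in the cocycle is known at a fixed Diophantine frequency \cite{DK3}. We prove joint continuity in the general case, which to our knowledge was open.

Our proofs use the avalanche principle of M.~Goldstein and W.~Schlag \cite{GS} to pass from $2^k$ iterates to $2^{k+1}$ iterates. The usual scheme removes a set of bad phases at every step, and it needs a large deviation theorem to sum the measures of these sets. We instead follow a single phase through all the scales. This is possible because the $L^1$ distance between the finite scale exponent at scale $2^k$ and its translate by $2^k\om$ is \emph{summable in $k$, with a bound independent of $\om$}. The argument relies on the base map being an isometry. It does not cover skew-shifts, for which we refer to \cite{WPP} and its references.

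\smallskip

Let us fix the notations. The torus $\T^\nu=\R^\nu/\Z^\nu$ carries the Haar probability measure. We write $\abs{X}$ for the measure of a set, $\int$ for the integral over $\T^\nu$ and $\norm{\cdot}_1$ for the norm of $L^1(\T^\nu)$. For $y\in\T^\nu$, $\abs{y}$ is its distance to $0$ in the maximum norm. Given $\om\in\T^\nu$, put $Tx=x+\om$ and $S_ng=\sum_{j=0}^{n-1}g\circ T^j$. We call $\om$ \emph{rationally independent} if $k\cdot\om\notin\Z$ for all $k\in\Z^\nu\setminus\{0\}$. Such vectors are dense, and for them $T$ is minimal and uniquely ergodic.

For $0<\rho\le1$ let $\strip=\{z\in\C^\nu/\Z^\nu:\abs{{\rm Im}\,z_j}<\rho\text{ for all }j\}$. We denote by $\Arho(\T^\nu,\Mat_m)$ the space of bounded holomorphic functions from $\strip$ to the complex $m\times m$ matrices, with norm $\norm{A}_\rho=\sup_{\strip}\norm{A(z)}$. Norms of matrices are Euclidean operator norms. The iterates of a cocycle $A$ are
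$$A_n(x)=A(x+(n-1)\om)\cdots A(x+\om)A(x),\qquad A_0=I.$$
With $\wedge_k$ denoting the $k$-th exterior power, set $\LS{0}=0$ and
\begin{equation}\label{defLE}
\LS{k}(A,\om)=\lim_{n\to\infty}\frac1n\int\log\norm{\wedge_kA_n}=\inf_{n\ge1}\frac1n\int\log\norm{\wedge_kA_n}.
\end{equation}
The \emph{Lyapunov exponents} $\LE{1}\ge\dots\ge\LE{m}$ are $\LE{k}=\LS{k}-\LS{k-1}$, with $\LE{k}=-\infty$ if $\LS{k}=-\infty$ or $k>m$. For rationally independent $\om$ they are the almost sure exponents, and for other $\om$ they are the averages of the pointwise exponents. Each integral in \eqref{defLE} is the infimum over $t>0$ of $\int\log(\norm{\wedge_kA_n}+t)$. Hence $\LS{k}$ is \emph{upper semicontinuous} in $(A,\om)$.

Our error terms are expressed through the following measurement of a scalar function $f$:
\begin{equation}\label{defeta}
\eta_f(\ep):=\int\log\Big(1+\frac{\ep}{\abs{f}}\Big)=\int_0^\infty\abs{\{x\in\T^\nu:\abs{f(x)}<t\}}\,\frac{\ep\,dt}{t(t+\ep)}.
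\end{equation}
If $\abs{\{\abs{f}<t\}}=O(t^\kappa)$ with $0<\kappa<1$, then $\eta_f(\ep)=O(\ep^\kappa)$. By concavity, $\eta_f(s\ep)\le s\,\eta_f(\ep)$ for $s\ge1$.

Section~\ref{statements} contains the main statements. The next three sections develop the tools: bounds on plurisubharmonic functions in Section~\ref{bounds}, the summability estimate in Section~\ref{recurrence}, and a pointwise growth lemma in Section~\ref{growth}. The main statements are proved in Section~\ref{proofs}. Section~\ref{applications} treats band lattice operators, the sharpness of the error term and gaps between Lyapunov exponents.

\section{The main statements}\label{statements}

Let $1\le d<m$ and consider a cocycle in $\Arho(\T^\nu,\Mat_m)$ of the form
\begin{equation}\label{cocycle}
A_\la(x)=\begin{bmatrix}\la V(x)+R(x)&W^\flat(x)\\ W^\sharp(x)&O(x)\end{bmatrix},
\end{equation}
where $V$ and $R$ are $d\times d$ blocks. We assume the following, for some $B\ge1$ and $\beta>0$.

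\smallskip
$\blob$ Uniform bounds:
\begin{equation}\label{UB}
\norm{V}_\rho\le B,\qquad\left\|\begin{bmatrix}R&W^\flat\\ W^\sharp&O\end{bmatrix}\right\|_\rho\le B.
\end{equation}

$\blob$ Transversality condition:
\begin{equation}\label{TC}
\max_{x\in\T^\nu}\abs{\det V(x)}\ge\beta.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{UB} and \eqref{TC}. There are positive constants $\la_0,C,\kappa$, depending only on $\nu,\rho,d,B,\beta$, such that for all $\la\ge\la_0$ and all $\om\in\T^\nu$,
\begin{equation}\label{asymp}
\Big|\LS{d}(A_\la,\om)-d\log\la-\int\log\abs{\det V}\Big|\le(\log\la)^C\,\eta_{\det V}(1/\la)\le\la^{-\kappa}.
\end{equation}
Moreover,
\begin{equation}\label{pos}
\LE{k}(A_\la,\om)\ge\log\la-C\ \text{ for }k\le d,\qquad\LE{k}(A_\la,\om)\le C\ \text{ for }k>d.
\end{equation}
\end{theorem}

Next let $A_{\la,E}$ be the cocycle obtained from \eqref{cocycle} by replacing $V(x)$ with $U(x)(V(x)-E\cdot I)$, where $E\in\C$ and $\norm{U}_\rho\le B$. The transversality condition becomes
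\begin{equation}\label{TCE}
\max_{x\in\T^\nu}\abs{\det U(x)\,\det(V(x)-E\cdot I)}\ge\beta\,(1+\abs{E})^d\quad\text{for all }E\in\C.
\end{equation}
We say that $V$ has \emph{no constant eigenvalues} if $\det(V-E\cdot I)\not\equiv0$ for every $E\in\C$. Condition \eqref{TCE} holds for some $\beta>0$ exactly when $\det U\not\equiv0$ and $V$ has no constant eigenvalues. Indeed, its left side divided by $(1+\abs{E})^d$ is continuous in $E$ and tends to $\max\abs{\det U}$ at infinity.

\begin{theorem}\label{mainE}
Assume \eqref{UB} and \eqref{TCE}. There are positive constants $\la_0,C,\kappa$, depending only on $\nu,\rho,d,B,\beta$, such that for all $\la\ge\la_0$, $E\in\C$ and $\om\in\T^\nu$,
$$\Big|\LS{d}(A_{\la,E},\om)-d\log\la-\int\log\abs{\det[U(V-E\cdot I)]}\Big|\le\la^{-\kappa},$$
and $\LE{k}(A_{\la,E},\om)\ge\log\la+\log(1+\abs{E})-C$ for $1\le k\le d$.
\end{theorem}

For $\nu=1$ and $R=0$, the lower bounds in these theorems recover those of \cite[Theorems 2.1 and 2.2]{DK1}. The third statement involves no large parameter, and the cocycle may be singular everywhere.

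\begin{theorem}\label{cont}
For every $1\le k\le m$, the function
$$\LE{k}:\Arho(\T^\nu,\Mat_m)\times\T^\nu\to[-\infty,\infty)$$
is continuous at each point $(A,\om_0)$ with $\om_0$ rationally independent.
\end{theorem}

Our main application concerns the band lattice Schr\"odinger (or block Jacobi) operator
$$[H_{\la,x}\psi]_n=-(W_{n+1}\psi_{n+1}+W_n^T\psi_{n-1}+R_n\psi_n)+\la D_n\psi_n$$
on $l^2(\Z,\C^d)$. Here $W,R,D\in\Arho(\T^\nu,\Mat_d)$ and, in this formula only, a subscript $n$ on a matrix means evaluation at $x+n\om$. The cocycle of the equation $H_{\la,x}\psi=E\psi$ is
\begin{equation}\label{Jcocycle}
J_{\la,E}(x)=\begin{bmatrix}W(x+\om)^{-1}&0\\0&I\end{bmatrix}\begin{bmatrix}\la D(x)-R(x)-E\cdot I&-W^T(x)\\ I&0\end{bmatrix}.
\end{equation}
If $\det W\not\equiv0$, it is defined almost everywhere, and its exponents are again given by \eqref{defLE}.

\begin{theorem}\label{mainJ}
Assume that $\det W\not\equiv0$ and that $D$ has no constant eigenvalues. There are positive constants $\la_0,C,\kappa$, depending only on $W,R,D$, with the following property. Let $\la\ge\la_0$ and $E\in\C$, and put $\mu=\la+\abs{E}$ and $f=\mu^{-d}\det(\la D-E\cdot I)$. Then for all $\om\in\T^\nu$,
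\begin{equation}\label{asympJ}
\Big|\LS{d}(J_{\la,E},\om)-\int\log\frac{\abs{\det(\la D-E\cdot I)}}{\abs{\det W}}\Big|\le(\log\mu)^C\eta_f(1/\mu)\le\mu^{-\kappa},
\end{equation}
and $\LE{k}(J_{\la,E},\om)\ge\log\mu-C$ for $1\le k\le d$.
\end{theorem}

\begin{remark}\label{rem-rate}
Take $d=1$, $W=1$, $R=0$, and let $D=v$ be a nonconstant real analytic function on $\T^\nu$. Then
$$\LE{1}(J_{\la,E},\om)=\int\log\abs{\la v-E}+O(\la^{-\kappa})$$
uniformly in $E$ and $\om$. This sharpens both Bourgain's lower bound \cite{B} and \cite[Proposition 1.1]{DK3}.

Suppose also that $\nu=1$ and that $v-E$ vanishes to order at most $N_0$ on $\T$, for every $E$. The standard sublevel estimate $\abs{\{\abs{v-E}<t\}}\le Ct^{1/N_0}$ then gives the error $O(\la^{-1/N_0}(\log\la)^C)$. Since $N_0\le N$, this improves the error $O(\la^{-2/(2N+1)})$ of \cite{HM}. Proposition~\ref{sharp} shows that the exponent $1/N_0$ is optimal. We do not know whether the logarithmic factor is needed.
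\end{remark}

\section{Uniform bounds on plurisubharmonic functions}\label{bounds}

The estimates in this section are of a known kind. Continuity in mean under small translations is used in \cite{B,P}, the John--Nirenberg inequality is applied to Lyapunov exponents in \cite{GS}, and BMO bounds for plurisubharmonic functions are due to A.~Brudnyi \cite{Br}. We include proofs because we need bounds that are linear in the $L^1$ norm.

\begin{lemma}\label{onevar}
Let $v$ be continuous and subharmonic near the disk $\{\abs{z}\le4\}$, with $v\le0$ on this disk. There is an absolute constant $C$ such that for all $\abs{z}\le1$ and $y\in[-1,1]$,
$$\int_{-1}^1\abs{v(t)}\,dt\le C\abs{v(z)},\qquad\int_{-1}^1\abs{v(t+y)-v(t)}\,dt\le C\abs{y}^{1/2}\abs{v(z)}.$$
\end{lemma}

\begin{proof}
Let $G(z,\zeta)=\log\abs{4-z\bar\zeta/4}-\log\abs{z-\zeta}$ be the Green function of the disk. By the Riesz decomposition, $-v$ is the sum of a nonnegative harmonic function and the Green potential of a positive measure. Let $\mu$ be the restriction of this measure to $\{\abs{\zeta}<3\}$. Then
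$$-v=H+\int G(\cdot,\zeta)\,d\mu(\zeta),$$
where $H\ge0$ is harmonic in $\{\abs{z}<3\}$. Since $G(z,\zeta)\ge c>0$ for $\abs{z}\le1$ and $\abs{\zeta}\le3$, both $H(z)$ and the mass of $\mu$ are at most $C\abs{v(z)}$. By Harnack's inequality, $H$ and its gradient are at most $C\abs{v(z)}$ on $[-2,2]$.

It remains to bound the two integrals for $G(\cdot,\zeta)$ by $C$ and $C\abs{y}^{1/2}$, uniformly in $\abs{\zeta}\le3$. The first term of $G$ is bounded on $[-2,2]$, together with its derivative. The second term has bounded $L^1$ norm, and $\log(1+s)\le\sqrt s$ gives
$$\big|\log\abs{t+y-\zeta}-\log\abs{t-\zeta}\big|\le\abs{y}^{1/2}\big(\abs{t-\zeta}^{-1/2}+\abs{t+y-\zeta}^{-1/2}\big).$$
Integration in $t$ completes the proof.
\end{proof}

For a function $g$ on $\T^\nu$ and a cube $Q\subset\R^\nu$, let $g_Q$ be the mean of $g$ on $Q$. Let $\norm{g}_\BMO$ be the supremum of $\abs{g-g_Q}_Q$ over all cubes of side at most $1$ parallel to the axes.

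\begin{proposition}\label{psh}
There is $C=C(\nu,\rho)$ such that every continuous plurisubharmonic function $u\le0$ on $\strip$ satisfies:
\begin{enumerate}
\item[(a)] $\norm{u}_1\le C\min_{\T^\nu}\abs{u}$;
\item[(b)] $\norm{u(\cdot+y)-u}_1\le C\abs{y}^{1/2}\norm{u}_1$ for all $y\in\T^\nu$;
\item[(c)] $\norm{u}_\BMO\le C\norm{u}_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r_0=\rho/5$. For $x\in\R^\nu$, let $Q(x,r)$ be the real cube of half-side $r$ and $\Delta(x,r)$ the closed polydisk of radius $r$, both centered at $x$. Suppose that $r\le r_0$ and that $u\le s$ on $\Delta(x,4r)$. Applying Lemma~\ref{onevar} to $u-s$, one variable at a time, we get
\begin{equation}\label{harnack}
(s-u)_{Q(x,r)}\le C\,(s-u(z))\quad\text{for all }z\in\Delta(x,r).
\end{equation}

(a) Let $I(x)=\abs{u}_{Q(x,r_0)}$. By \eqref{harnack} with $s=0$, we have $I(x)\le C\min_{Q(x,r_0)}\abs{u}$. If $\abs{x-x'}\le r_0$, the two cubes share at least a fraction $2^{-\nu}$ of their volume, so $I(x')\le2^\nu CI(x)$. Any point is reached from a minimum point of $\abs{u}$ in at most $1/r_0$ such steps. Since $\norm{u}_1=\int I$, this proves (a).

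(b) Let $\mathbf e$ be a coordinate vector. Apply Lemma~\ref{onevar} to $t\mapsto u(x+r_0t\mathbf e)$, with $z=0$, and integrate in $x$. This proves (b) for multiples of $\mathbf e$ of length at most $r_0$. A general $y$ is a sum of a bounded number of such vectors, each of length at most $\abs{y}$.

(c) The function $s(r)=\max_{\Delta(x,r)}u$ is convex in $\log r$, by the three circles theorem. Hence for $r\le r_0$,
$$s(4r)-s(r)\le s(4r_0)-s(r_0)\le-s(r_0)\le I(x)\le C\norm{u}_1.$$
Use \eqref{harnack} with $s=s(4r)$ and a point $z$ at which $u(z)=s(r)$. It shows that the mean of $\abs{u-s(4r)}$ on $Q(x,r)$ is at most $C\norm{u}_1$. On cubes with $r_0<r\le1/2$, the mean of $\abs{u}$ itself is at most $C\norm{u}_1$.
\end{proof}

The John--Nirenberg inequality \cite{JN} states that for every cube $Q$ as above and every $t\in\R$,
$$\abs{\{x\in Q:g(x)-g_Q>t\}}\le Ce^{-ct/\Theta}\abs{Q}\quad\text{whenever }\norm{g}_\BMO\le\Theta,$$
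where $c,C>0$ depend only on $\nu$. We need a version that retains the factor $\norm{g}_1$.

\begin{lemma}\label{JN}
Let $g\ge0$ and $\Theta\ge1$ satisfy $\norm{g}_\BMO\le\Theta$ and $\norm{g}_1\le\Theta$. Then
$$\abs{\{g>t\}}\le Ce^{-ct/\Theta}\,\norm{g}_1\quad\text{for all }t\ge\Theta,$$
where $c,C>0$ depend only on $\nu$.
\end{lemma}

\begin{proof}
Let $Q_i$ be the maximal dyadic subcubes of $[0,1)^\nu$ with $g_{Q_i}>\Theta$. Then $g_{Q_i}\le2^\nu\Theta$ and $\sum\abs{Q_i}\le\norm{g}_1$, while $g\le\Theta$ almost everywhere outside these cubes. Apply the John--Nirenberg inequality on each $Q_i$ at the level $t-2^\nu\Theta$, and sum over $i$.
\end{proof}

\begin{corollary}\label{loj}
Let $f$ be holomorphic on $\strip$, with $\norm{f}_\rho\le1/2$ and $\max_{\T^\nu}\abs{f}\ge\beta$. There are $C,\kappa>0$, depending only on $\nu,\rho,\beta$, such that
$$\norm{\log\abs{f}}_1\le C\qquad\text{and}\qquad\ep\le\eta_f(\ep)\le C\ep^\kappa\quad\text{for }0<\ep\le1/2.$$
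\end{corollary}

\begin{proof}
For $0<t\le1/2$, the function $F_t=\log(\abs{f}+t)\le0$ is continuous. It is plurisubharmonic, being the logarithm of a norm of the holomorphic vector $(f,t)$. By Proposition~\ref{psh}, its $L^1$ and BMO norms are bounded independently of $t$. Letting $t\to0$ proves the first claim.

Where $\abs{f}<t$ we have $-F_t>\log\frac1{2t}$. Lemma~\ref{JN} thus gives $\abs{\{\abs{f}<t\}}\le Ct^\kappa$ for some $\kappa\in(0,1)$, first for small $t$ and then, after increasing $C$, for all $t$. Now \eqref{defeta} gives the upper bound on $\eta_f$. Finally, $\eta_f(\ep)\ge\log(1+2\ep)\ge\ep$.
\end{proof}

\section{An estimate on translates at dyadic times}\label{recurrence}

For $k\ge0$ we measure how closely the point $2^k\om$ repeats a much earlier point of its orbit:
$$\delta_k(\om):=\min_{j\in\Z}\,\max\big\{2^{-k}\abs{j},\ \abs{2^k\om-j\om}^{1/2}\big\}.$$
The next proposition is the only information on the frequency that our estimates use.

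\begin{proposition}\label{count}
There is $C=C(\nu)$ such that for all $\om\in\T^\nu$ and $0<\delta\le1/2$:
\begin{enumerate}
\item[(a)] $\#\{k\ge0:\delta_k(\om)>\delta\}\le C\log^2(1/\delta)$;
\item[(b)] $\sum_{k:\ \delta_k(\om)\le\delta}\delta_k(\om)\le C\sqrt\delta$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] if $\om_0$ is rationally independent, there are $k_0$ and a neighborhood of $\om_0$, both depending on $\delta$, such that $\delta_k(\om)\le\delta$ for all $k\ge k_0$ and all $\om$ in this neighborhood.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Call a subset of $\T^\nu$ separated if its points have mutual distances greater than $\delta^2$. Let $N_k$ be the largest cardinality of a separated subset of $\{j\om:0\le j\le\delta2^k\}$. The sequence $N_k$ is nondecreasing, and a comparison of volumes gives $1\le N_k\le\delta^{-2\nu}$.

Put $s=\lceil\log_2(2/\delta)\rceil$. Suppose that $\delta_k>\delta$, and let $X$ be a separated set realizing $N_k$. For $0\le j,j'\le\delta2^k$ we have $\abs{2^k\om-(j'-j)\om}>\delta^2$. Hence $X$ and $X+2^k\om$ are disjoint and their union is separated. This union consists of points $j\om$ with $0\le j\le2^{k+1}\le\delta2^{k+s}$, so $N_{k+s}\ge2N_k$. Each residue class modulo $s$ therefore contains at most $2\nu\log_2(1/\delta)$ indices $k$ with $\delta_k>\delta$.

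(b) The sum equals $\int_0^\delta\#\{k:t<\delta_k\le\delta\}\,dt$. By (a), this is at most $C\int_0^\delta\log^2(1/t)\,dt\le C\sqrt\delta$.

(c) Choose $N$ such that $\{j\om_0:0\le j\le N\}$ is $\delta^2/2$-dense. For $\om$ near $\om_0$, the set $\{j\om:0\le j\le N\}$ is $\delta^2$-dense. Take $k_0$ with $N\le\delta2^{k_0}$.
\end{proof}

To apply this proposition, we need $\frac1n\log\norm{A_n}$ to be almost invariant under $T$. For singular cocycles this is delicate (see \cite{DK3}). We avoid the difficulty by passing to an operator valued cocycle that is bounded from below.

\begin{definition}
Let $\Ga\ge1$. A pair $(M,F)$ is \emph{$\Ga$-admissible} if:
\begin{enumerate}
\item $M$ is a holomorphic function from $\strip$ to the bounded operators on a Hilbert space $\Hil$, and $e^{-\Ga}\norm{\xi}\le\norm{M(z)\xi}\le\norm{\xi}$ for all $z\in\strip$ and $\xi\in\Hil$;
\item $F:\strip\to[-\Ga,0]$ is continuous and plurisubharmonic.
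\end{enumerate}
\end{definition}

Given $A\in\Arho(\T^\nu,\Mat_m)$ and $\ep=e^{-\Ga}$ with $\norm{A}_\rho+\ep\le1$, define the \emph{$\ep$-dilation} of $A$ on $\Hil=l^2(\Z_{\ge0},\C^m)$ by
$$M(z)(\xi_0,\xi_1,\dots)=(A(z)\xi_0,\,\ep\xi_0,\,\ep\xi_1,\dots).$$
This imitates the classical isometric dilation of a contraction. Clearly $M$ satisfies condition (1).

\begin{lemma}\label{dilation}
The $\ep$-dilation satisfies $\norm{M_n}\ge\norm{A_n}$. If $\om$ is rationally independent, then
$$\lim_{n\to\infty}\frac1n\int\log\norm{M_n}=\max\{\LE{1}(A,\om),\log\ep\}.$$
\end{lemma}

\begin{proof}
By induction, $M_n\xi=(A_n\xi_0,\ep A_{n-1}\xi_0,\dots,\ep^{n-1}A_1\xi_0,\ep^n\xi_0,\ep^n\xi_1,\dots)$. So $\norm{M_n}$ lies between $\max_{0\le j\le n}\ep^{n-j}\norm{A_j}$ and $\sqrt{n+1}$ times this quantity. By Kingman's theorem, $\frac1j\log\norm{A_j(x)}\to\LE{1}(A,\om)$ for almost every $x$. At such points $\frac1n\log\norm{M_n(x)}\to\max\{\LE{1}(A,\om),\log\ep\}$, and bounded convergence applies.
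\end{proof}

Fix a $\Ga$-admissible pair and any $\om\in\T^\nu$. Write $\tau_kg=g(\cdot+2^k\om)$, and define on $\T^\nu$
\begin{equation}\label{defl}
\ell_k:=2^{-k}\big(S_{2^k}F-\log\norm{M_{2^k}}\big),\qquad e_k:=\sum_{i=k}^{k+1}\ \sum_{j=1}^2\abs{\tau_k^j\ell_i-\ell_i}.
\end{equation}
We think of $F$ as the expected rate of growth, and of $\ell_k$ as the \emph{loss} at scale $2^k$. We have $\abs{\ell_k}\le\Ga$ and, by submultiplicativity,
\begin{equation}\label{superadd}
\ell_{k+1}\ge\tfrac12(\ell_k+\tau_k\ell_k).
\end{equation}

\begin{proposition}\label{ek}
There is $C=C(\nu,\rho)$ such that $\norm{e_k}_1\le C\,\Ga\,\delta_k(\om)$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Let $n\in\{2^k,2^{k+1}\}$, and let $u$ be either $\frac1n\log\norm{M_n}$ or $\frac1nS_nF$. In both cases $u$ is continuous and plurisubharmonic, with values in $[-\Ga,0]$. Also $u\circ T-u\ge-\Ga/n$. In the first case this follows from
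$$\norm{M_n(x+\om)}\ge\norm{M_{n+1}(x)}\ge e^{-\Ga}\norm{M_n(x)},$$
and in the second from $S_nF\circ T-S_nF=F\circ T^n-F$. Since $u\circ T-u$ has mean zero, we get $\norm{u\circ T-u}_1\le2\Ga/n$.

Let $j$ realize the minimum that defines $\delta_k$. By Proposition~\ref{psh}(b),
$$\norm{\tau_ku-u}_1\le\norm{\tau_ku-u\circ T^j}_1+\norm{u\circ T^j-u}_1\le C\Ga\abs{2^k\om-j\om}^{1/2}+\frac{2\Ga\abs{j}}n\le C\Ga\delta_k.$$
The bound for $\tau_k^2u-u$ is twice as large. Each of $\ell_k$, $\ell_{k+1}$ is a difference of two such functions $u$.
\end{proof}

\section{The growth lemma}\label{growth}

We begin with an avalanche principle for four factors. The principle is due to Goldstein and Schlag \cite{GS}, and it was extended to higher dimensions in \cite{S,DK2}. For an operator $g$ on $\Hil$, $\wedge_2g$ is the restriction of $g\otimes g$ to the antisymmetric tensors.

\begin{lemma}\label{AP}
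If $g_1,\dots,g_4$ are operators on $\Hil$ of norm at most $1$, then
$$\Big|\norm{g_4g_3g_2g_1}\,\norm{g_3}\,\norm{g_2}-\norm{g_4g_3}\,\norm{g_3g_2}\,\norm{g_2g_1}\Big|\le\norm{\wedge_2g_2}+\norm{\wedge_2g_3}.$$
\end{lemma}

\begin{proof}
Let $a,b,c$ have norm at most $1$, and let $\xi,\xi',\zeta,\zeta'$ be unit vectors. Then
$$\langle abc\,\xi,\zeta\rangle\langle b\xi',\zeta'\rangle-\langle bc\,\xi,\zeta'\rangle\langle ab\,\xi',\zeta\rangle=\big\langle(\wedge_2b)(c\xi\wedge\xi'),\,a^*\zeta\wedge\zeta'\big\rangle,$$
and the right side has modulus at most $\norm{\wedge_2b}$. The moduli of the two products on the left have suprema $\norm{abc}\norm{b}$ and $\norm{bc}\norm{ab}$. Therefore
$$\big|\norm{abc}\,\norm{b}-\norm{ab}\,\norm{bc}\big|\le\norm{\wedge_2b}.$$
Apply this to $(a,b,c)=(g_4,g_3,g_2g_1)$ and multiply by $\norm{g_2}$. Apply it to $(g_3,g_2,g_1)$ and multiply by $\norm{g_4g_3}$. The lemma follows by the triangle inequality.
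\end{proof}

We keep the notations \eqref{defl}. With $n=2^k$ and $\tau=\tau_k$, define
\begin{align*}
\pi_k&:=\norm{\wedge_2M_n}^{1/n}\,e^{-2S_nF/n},\qquad\quad q_k:=\big((\tau\pi_k)^n+(\tau^2\pi_k)^n\big)^{1/n},\\
\psi_k&:=2\ell_{k+1}-\ell_k,\\
r_k&:=2\ell_{k+2}-(\ell_{k+1}+\tau\ell_{k+1}+\tau^2\ell_{k+1})+\tfrac12(\tau\ell_k+\tau^2\ell_k).
\end{align*}
The function $\psi_k$ is a pointwise version of the combination $2L_{2n}-L_n$ of finite scale exponents used in \cite{GS}, and $r_k$ is the remainder in the avalanche principle. Direct substitution gives
\begin{equation}\label{identity}
\psi_{k+1}-\psi_k=r_k+c_k,\qquad c_k:=\sum_{j=1}^2\Big[(\tau^j\ell_{k+1}-\ell_{k+1})-\tfrac12(\tau^j\ell_k-\ell_k)\Big].
\end{equation}
Note that $\int c_k=0$ and $\abs{c_k}\le e_k$.

The growth lemma says that at a given phase the loss stays small, over any number of scales, as long as the sum of the $e_k$ stays small.

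\begin{lemma}\label{GL}
Let $0\le a<b$ be integers, let $h\ge2^{-a}$, and assume that $\ell_a\ge0$ on $\T^\nu$. Suppose that $x\in\T^\nu$ satisfies
\begin{equation}\label{GLhyp}
\ell_{a+1}(x)\le h,\qquad\sum_{a\le k<b}e_k(x)\le h,\qquad\max_{a\le k<b}q_k(x)\le e^{-27h}.
\end{equation}
Then $\ell_{b+1}(x)\le4h$, and $r_k(x)\le2^{-k}e^{26h}q_k(x)$ for all $a\le k<b$.
\end{lemma}

\begin{proof}
By \eqref{superadd}, $\ell_k\ge0$ on $\T^\nu$ for all $k\ge a$. From now on all functions are evaluated at $x$. We prove by induction on $k\in[a,b]$ that
\begin{equation}\label{ind}
\psi_k\le2h+\sum_{a\le i<k}(e_i+2^{-i-1})\qquad\text{and}\qquad\ell_{k+1}\le4h.
\end{equation}
The first inequality implies $\psi_k\le4h$. Both hold for $k=a$.

Assume \eqref{ind} for some $k<b$. Put $n=2^k$ and $\tau=\tau_k$, and for $1\le i\le4$ let $g_i$ be the value of $e^{-S_nF}M_n$ at $x+(i-1)n\om$. Then
$$\norm{g_i}=e^{-n\tau^{i-1}\ell_k}\le1,\qquad\norm{g_{i+1}g_i}=e^{-2n\tau^{i-1}\ell_{k+1}},\qquad\norm{g_4g_3g_2g_1}=e^{-4n\ell_{k+2}},$$
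and $\norm{\wedge_2g_2}+\norm{\wedge_2g_3}=q_k^n$. The product $\norm{g_4g_3}\norm{g_3g_2}\norm{g_2g_1}$ is at least $e^{-2n(3\ell_{k+1}+e_k)}\ge e^{-26hn}$. Dividing the inequality of Lemma~\ref{AP} by this product, we get
$$\abs{e^{-2nr_k}-1}\le y^n,\qquad y:=e^{26h}q_k\le e^{-h}.$$
Since $nh\ge1$, we have $y^n\le1/2$, so $e^{-2nr_k}\ge1-y^n\ge e^{-2y^n}$. Hence
$$r_k\le y^n/n\le2^{-k}\min\{y,1/2\}.$$
This is the asserted bound on $r_k$. Together with \eqref{identity}, it gives the first inequality in \eqref{ind} for $k+1$. The second follows from $\ell_{k+2}=\frac12(\psi_{k+1}+\ell_{k+1})\le4h$.
\end{proof}

\section{The proof of the main statements}\label{proofs}

As in \cite{DK3}, we regard a cocycle with large coupling as a perturbation of a singular one. After taking an exterior power, the singular cocycle has rank one. The next theorem treats this case.

\begin{theorem}\label{rankone}
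Let $P\in\Mat_m$ be an orthogonal projection of rank one, and let $B\ge1$. Let $f$ be holomorphic on $\strip$, with $\norm{f}_\rho\le B$ and $\max_{\T^\nu}\abs{f}\ge\beta>0$. There are positive constants $\la_0,C,\kappa$, depending only on $\nu,\rho,B,\beta$, such that if $\la\ge\la_0$ and $A\in\Arho(\T^\nu,\Mat_m)$ satisfies $\norm{A-fP}_\rho\le B/\la$, then for all $\om\in\T^\nu$,
$$\Big|\LE{1}(A,\om)-\int\log\abs{f}\Big|\le(\log\la)^C\,\eta_f(1/\la)\le\la^{-\kappa}.$$
\end{theorem}

\begin{proof}
Divide $A$ and $f$ by $2B$, keeping the same names, and put
$$\ep=\frac1{2\la},\qquad\Ga=\log\frac1\ep,\qquad\eta=\eta_f(\ep).$$
Now $\norm{f}_\rho\le1/2$ and $\norm{A-fP}_\rho\le\ep$. The number $\eta$ lies between $1$ and $B$ times the quantity $\eta_f(1/\la)$ in the statement. By Corollary~\ref{loj}, $\ep\le\eta\le C\ep^\kappa$. It is thus enough to prove that for small $\ep$,
\begin{equation}\label{goal}
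-\Ga^C\eta\le\LE{1}(A,\om)-\int\log\abs{f}\le\eta.
\end{equation}
All constants below, and the required smallness of $\ep$, depend only on $\nu,\rho,B,\beta$.

The upper bound follows from $\norm{A}\le\abs{f}+\ep$. Since $\LE{1}$ is upper semicontinuous, it suffices to prove the lower bound for a dense set of frequencies. We assume that $\om$ is rationally independent.

The strategy is to bound the mean loss by induction on the scale. There are only $O(\Ga^2)$ scales at which $e_k$ is not negligible. At those scales Lemma~\ref{JN} makes the set of bad phases much smaller than the mean loss, and this gain closes the induction.

\smallskip
$\blob$ \emph{The setup.} Let $M$ be the $\ep$-dilation of $A$, and extend $P$ by zero to $\Hil$. Then $\norm{M-fP}\le2\ep$. Put
$$F=\log(\abs{f}+2\ep),\qquad p=\frac{2\ep}{\abs{f}+2\ep}.$$
The pair $(M,F)$ is $\Ga$-admissible and $\norm{M}\le e^F$. Hence $0\le\ell_k\le\Ga$ and $e_k\le4\Ga$ for all $k$. By \eqref{superadd}, the mean losses $\sigma_k:=\int\ell_k$ are nondecreasing. Since $p\le-\log(1-p)$, we have $\norm{p}_1\le\eta_f(2\ep)\le2\eta$.

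As $\wedge_2P=0$, we have $\norm{\wedge_2M}\le(\abs{f}+2\ep)^2-\abs{f}^2\le2p\,e^{2F}$. For $n=2^k$, the inequality between the geometric and arithmetic means gives $\pi_k\le\frac2nS_np$. Therefore $q_k\le\tau_k\pi_k+\tau_k^2\pi_k\le\frac2nS_{3n}p$. The maximal ergodic inequality $\abs{\{\sup_NS_Np/N>t\}}\le\norm{p}_1/t$ now yields
\begin{equation}\label{qbounds}
\norm{q_k}_1\le12\eta,\qquad\abs{\{\sup\nolimits_kq_k>t\}}\le12\eta/t.
\end{equation}

For the initial scale, let $f'=f\circ T$ and $p'=p\circ T$. Then $\norm{M_2-ff'P}\le e^{S_2F}-\abs{ff'}$, so
$$e^{-2\ell_1}=e^{-S_2F}\norm{M_2}\ge2(1-p)(1-p')-1\ge1-2(p+p').$$
Where $p+p'\le1/4$, this gives $\ell_1\le2(p+p')$. Elsewhere $\ell_1\le\Ga\le4\Ga(p+p')$. Hence
\begin{equation}\label{sigma1}
\sigma_1\le16\,\Ga\eta.
\end{equation}

\smallskip
$\blob$ \emph{The choice of parameters.} Suppose that $\sigma_k\le1$. The function $\ell_k$ is the difference of the nonpositive plurisubharmonic functions $2^{-k}S_{2^k}F$ and $2^{-k}\log\norm{M_{2^k}}$. Their $L^1$ norms are $\norm{F}_1$ and $\norm{F}_1+\sigma_k$, and $\norm{F}_1\le\norm{\log\abs{f}}_1\le C$. By Proposition~\ref{psh}(c), $\norm{\ell_k}_\BMO\le\Theta$ for a constant $\Theta\ge1$ independent of $k$, $\ep$ and $\om$. By Lemma~\ref{JN}, we can fix a constant $C_1$ such that, with $h:=C_1\log\Ga\ge1$,
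\begin{equation}\label{gain}
\abs{\{\ell_k>h/4\}}\le\Ga^{-6}\sigma_k\qquad\text{whenever }\sigma_k\le1.
\end{equation}
Put
$$\sigma:=\Ga^5e^{27h}\eta=\Ga^{5+27C_1}\eta.$$
For small $\ep$ we have $\sigma\le1$, because $\eta\le C\ep^\kappa$. We claim that $\sigma_K\le\sigma$ for all $K\ge1$. For $K=1$ this follows from \eqref{sigma1}. Assume that $\sigma_K\le\sigma$, so that $\sigma_k\le\sigma$ for all $k\le K$. None of the constants below depends on $K$.

\smallskip
$\blob$ \emph{The bad phases.} Call $k\in\{0,\dots,K-1\}$ \emph{active} if $\delta_k(\om)>\ep^2$, and \emph{quiet} otherwise. By Propositions~\ref{count} and~\ref{ek}, there are at most $C\Ga^2$ active indices, and
\begin{equation}\label{quiet}
\norm{e_*}_1\le C\Ga\ep\le C\Ga\eta,\qquad\text{where }e_*:=\sum_{k\text{ quiet}}e_k.
\end{equation}
Partition $\{0,\dots,K-1\}$ into intervals $[a,b)$, each of which is either a single active index or a maximal run of quiet indices. There are at most $C\Ga^2$ intervals. Let $\Bad$ be the set of phases at which \eqref{GLhyp} fails for at least one of them. We estimate its measure condition by condition.
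\begin{enumerate}
\item[(i)] For each interval, $a+1\le K$, so $\abs{\{\ell_{a+1}>h\}}\le\Ga^{-6}\sigma$ by \eqref{gain}.
\item[(ii)] If $k$ is active and $e_k(x)>h$, then one of the six nonnegative numbers $\tau_k^j\ell_i(x)$, with $j\in\{0,1,2\}$ and $i\in\{k,k+1\}$, exceeds $h/4$. By \eqref{gain}, this happens on a set of measure at most $6\Ga^{-6}\sigma$.
\item[(iii)] If the sum of the $e_k(x)$ over some quiet run exceeds $h$, then $e_*(x)>1$. By \eqref{quiet}, this happens on a set of measure at most $C\Ga\eta$.
\item[(iv)] By \eqref{qbounds}, $\abs{\{\sup_kq_k>e^{-27h}\}}\le12e^{27h}\eta$.
\end{enumerate}
Summing (i) and (ii) over the intervals, and adding (iii) and (iv), we obtain
\begin{equation}\label{bad}
\abs{\Bad}\le C\Ga^{-4}\sigma+C\Ga e^{27h}\eta\le C\Ga^{-4}\sigma.
\end{equation}

\smallskip
$\blob$ \emph{The inductive step.} Let $X=\sum_{k<K}r_k$. By \eqref{identity},
\begin{equation}\label{telescope}
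X=\psi_K-\psi_0-\sum_{k<K}c_k.
\end{equation}
Since the $c_k$ have mean zero,
$$\int X=(2\sigma_{K+1}-\sigma_K)-(2\sigma_1-\sigma_0)\ge\sigma_{K+1}-2\sigma_1.$$
Outside $\Bad$, Lemma~\ref{GL} applies to every interval of the partition. With \eqref{qbounds} it gives
$$\int_{\T^\nu\setminus\Bad}X\le e^{26h}\sum_{k\ge0}2^{-k}\norm{q_k}_1\le24e^{26h}\eta.$$
On $\Bad$ we use \eqref{telescope} instead. It gives $X\le3\Ga+\sum_{k<K}e_k\le C\Ga^3+e_*$, because each active index contributes at most $4\Ga$. By \eqref{quiet} and \eqref{bad},
$$\int_\Bad X\le C\Ga^3\abs{\Bad}+\norm{e_*}_1\le C\Ga^{-1}\sigma+C\Ga\eta.$$
Combining the last three displays with \eqref{sigma1}, we get $\sigma_{K+1}\le C\Ga^{-1}\sigma$. For small $\ep$ this is at most $\sigma$, which proves the claim.

\smallskip
$\blob$ \emph{The conclusion.} Letting $K\to\infty$ and using Lemma~\ref{dilation}, we find
$$\max\{\LE{1}(A,\om),-\Ga\}\ge\int F-\sigma\ge\int\log\abs{f}-\sigma.$$
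The right side is bounded below by a constant, so it exceeds $-\Ga$ when $\ep$ is small. The maximum therefore equals $\LE{1}(A,\om)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be the orthogonal projection of $\wedge_d\C^m$ onto the exterior product of the first $d$ coordinate vectors. Then $\wedge_d(V\oplus0)=(\det V)P$. Since $\norm{\la^{-1}A_\la-V\oplus0}_\rho\le B/\la$, for $\la\ge1$ we have
\begin{equation}\label{wedge}
\norm{\la^{-d}\wedge_dA_\la-(\det V)P}_\rho\le d\,(2B)^d/\la.
\end{equation}
The top exponent of $\la^{-d}\wedge_dA_\la$ is $\LS{d}(A_\la,\om)-d\log\la$. Thus Theorem~\ref{rankone} gives \eqref{asymp}.

By Corollary~\ref{loj}, applied to $\det V/(2B^d)$, it follows that $\LS{d}\ge d\log\la-C$. Since $\norm{A_\la}\le2B\la$, we have $\LS{d-1}\le(d-1)\log(2B\la)$. Subtracting, we get $\LE{d}\ge\log\la-C$. Finally, $A_\la$ is within $B$ of a matrix of rank at most $d$, so its $(d+1)$-st singular value is at most $B$. Hence $\LS{d+1}\le d\log(2B\la)+\log B$, and $\LE{d+1}\le C$. This proves \eqref{pos}.
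\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainE}]
The function $V_E=U(V-E\cdot I)/(1+\abs{E})$ satisfies $\norm{V_E}_\rho\le B^2$ and $\max_{\T^\nu}\abs{\det V_E}\ge\beta$. Apply Theorem~\ref{main} to $V_E$, with coupling constant $\la(1+\abs{E})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
The main step is the lower semicontinuity of $\LE{1}$ at $(A,\om_0)$ under the assumption
$$L:=\LE{1}(A,\om_0)>\LE{2}(A,\om_0).$$
After scaling we may assume that $\norm{A}_\rho<1/2$, so $-\infty<L\le-\log2$. Fix $\gamma\in(0,1)$ with $\LS{2}(A,\om_0)<2L-\gamma$. Fix $\Ga>1-L$, put $\ep=e^{-\Ga}$, and let $M$ be the $\ep$-dilation of $A$.

\smallskip
$\blob$ \emph{Uniform upper bounds.} For a continuous cocycle $Y$ over the translation by $\om_0$, put $\chi(Y)=\lim\frac1n\log\max_x\norm{Y_n(x)}$. If $Y$ is matrix valued and $\norm{Y}\le1$, then $\chi(Y)\le\LE{1}(Y,\om_0)$. This fact is well known (see \cite{F}), and we recall the argument. Let $g=\log(\norm{Y_N}+t)$ with $t>0$. Cutting $Y_n$ into blocks of length $N$ in the $N$ possible ways, and averaging, we get $\log\norm{Y_n}\le\frac1NS_{n-N+1}g$. By unique ergodicity, $\chi(Y)\le\frac1N\int g$. Now let $t\to0$ and $N\to\infty$.

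Write $\Hil=\C^m\oplus\Hil'$, where $\C^m$ is the coordinate $\xi_0$. Then $M$ is block triangular, with diagonal blocks $A$ and $\ep Z$, where $Z$ is the shift on $\Hil'$. Likewise $\wedge_2M$ is block triangular, with diagonal blocks $\wedge_2A$, $A\otimes\ep Z$ and $\ep^2\wedge_2Z$. Each block of the $n$-th iterate of either cocycle is a sum of at most $n^2$ products, each made of at most three iterates of diagonal blocks and at most two other bounded factors. So $\chi$ is at most its largest value on a diagonal block, and
\begin{equation}\label{chi}
\chi(M)\le L,\qquad\chi(\wedge_2M)\le\max\{\LS{2}(A,\om_0),\,L-\Ga,\,-2\Ga\}<2L-\gamma.
\end{equation}

\smallskip
$\blob$ \emph{Lower semicontinuity.} Let $0<h\le\gamma/28$ satisfy $(4+3\Ga)h<1$, and let $F$ be the constant $L+h^2$. For $(A',\om)$ near $(A,\om_0)$, the $\ep$-dilation of $A'$ and the function $F$ form a $\Ga$-admissible pair. Consider the functions $\ell_k,e_k,\pi_k,q_k$ of this pair at the frequency $\om$. We claim that there are an integer $a$ with $2^{-a}\le h$ and an open neighborhood $\mathcal U$ of $(A,\om_0)$ on which
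\begin{equation}\label{open}
\min_{\T^\nu}\ell_a>0,\qquad\max_{\T^\nu}\pi_a<e^{-\gamma},\qquad\int\ell_{a+1}<2h^2,\qquad\sum_{k\ge a}\norm{e_k}_1\le h^2.
\end{equation}
The last condition holds for all large $a$, in a fixed neighborhood, by Propositions~\ref{count}(b), (c) and~\ref{ek}. At $(A,\om_0)$, the first two conditions hold for all large $a$ by \eqref{chi}. The third holds there because $\frac1n\int\log\norm{M_n}\ge\frac1n\int\log\norm{A_n}\ge L$. For a fixed $a$, these three conditions are open. This proves the claim.

Let $(A',\om)\in\mathcal U$. For $k\ge a$, submultiplicativity gives $\pi_k\le e^{-\gamma}$, and so
$$q_k\le2^{2^{-k}}e^{-\gamma}\le e^{h-\gamma}\le e^{-27h}\quad\text{on }\T^\nu.$$
By \eqref{open} and Chebyshev's inequality, the hypotheses \eqref{GLhyp} hold for every $b>a$ outside a set of measure at most $3h$. On this set we use $\ell_{b+1}\le\Ga$, and elsewhere we use Lemma~\ref{GL}. We get $\int\ell_{b+1}\le(4+3\Ga)h$ for all $b>a$.

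If $\om$ is rationally independent, Lemma~\ref{dilation} gives $\max\{\LE{1}(A',\om),-\Ga\}\ge L-(4+3\Ga)h$. The right side exceeds $L-1>-\Ga$, so
$$\LE{1}(A',\om)\ge L-(4+3\Ga)h.$$
By upper semicontinuity in $\om$, this holds throughout $\mathcal U$. Since $h$ is arbitrarily small, $\LE{1}$ is lower semicontinuous, and hence continuous, at $(A,\om_0)$.

\smallskip
$\blob$ \emph{The general case.} We use the standard reduction, as in \cite{AJS}. If $\LE{j}>\LE{j+1}$ at $(A,\om_0)$, then the top exponent of $\wedge_jA$ is simple, so $\LS{j}$ is finite and continuous at this point.

Now fix $k$. If $\LE{k}(A,\om_0)=-\infty$, continuity follows from $k\LE{k}\le\LS{k}$ and the upper semicontinuity of $\LS{k}$. Otherwise, let $[i,j]\ni k$ be the maximal interval of indices on which the exponents of $(A,\om_0)$ coincide. Then $\LS{i-1}$ and $\LS{j}$ are finite and continuous at $(A,\om_0)$, and near this point
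$$\LS{j}-\LS{j-1}\le\LE{k}\le\LS{i}-\LS{i-1}.$$
At $(A,\om_0)$, the left side is lower semicontinuous, the right side is upper semicontinuous, and the two are equal. Hence $\LE{k}$ is continuous there.
\end{proof}

\section{Applications and extensions of the main statements}\label{applications}

We begin with the band lattice operators. In \cite{DK1} the poles of the cocycle \eqref{Jcocycle} are removed by multiplying it by $\det W$. We do this after taking the exterior power, which keeps the zeros of $\det W$ out of the error term.

\begin{proof}[Proof of Theorem~\ref{mainJ}]
By Corollary~\ref{loj}, $\log\abs{\det W}$ is integrable. By Cramer's rule, so is $\log^+\norm{W^{-1}}$. Therefore
\begin{equation}\label{Jupper}
\int\log^+\norm{J_{\la,E}}\le\log\mu+C.
\end{equation}

Put $V=(\la D-E\cdot I)/\mu$, so that $f=\det V$. The function $V$ belongs to the compact family $\{sD-z\cdot I:s\ge0,\ s+\abs{z}=1\}$, and no member of this family has identically vanishing determinant. Hence $\norm{V}_\rho\le B$ and $\max_{\T^\nu}\abs{f}\ge\beta$, with $B$ and $\beta>0$ depending only on $D$. The second factor $A'$ in \eqref{Jcocycle} has the form \eqref{cocycle}, with coupling constant $\mu$. As in \eqref{wedge},
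$$\norm{\mu^{-d}\wedge_dA'-fP}_\rho\le C/\mu.$$

Let $Y=(\det W)\wedge_d(W^{-1}\oplus I)$. Relative to the decomposition $\wedge_d\C^{2d}=\bigoplus_{j=0}^d\wedge_j\C^d\otimes\wedge_{d-j}\C^d$, it is block diagonal, with blocks $(\det W)\wedge_jW^{-1}\otimes I$. By Jacobi's formula for the minors of an inverse, the entries of $(\det W)\wedge_jW^{-1}$ are, up to sign, the minors of $W$ of order $d-j$. So $Y$ is holomorphic and bounded on $\strip$. Its block with $j=d$ equals $1$, which means that $YP=P$. Consequently the analytic cocycle
$$\mu^{-d}\det W(x+\om)\,\wedge_dJ_{\la,E}(x)=Y(x+\om)\,\mu^{-d}\wedge_dA'(x)$$
is within $C/\mu$ of $fP$ on $\strip$. Its top exponent is $\LS{d}(J_{\la,E},\om)-d\log\mu+\int\log\abs{\det W}$. Theorem~\ref{rankone} now gives \eqref{asympJ}.

In particular, $\LS{d}\ge d\log\mu-C$. By \eqref{Jupper}, $\LS{d-1}\le(d-1)(\log\mu+C)$. Subtracting, we get $\LE{d}\ge\log\mu-C$.
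\end{proof}

Next we show that the power of $\la$ in the error term cannot be improved, even for Schr\"odinger operators with trigonometric potentials.

\begin{proposition}\label{sharp}
Let $d=1$, $W=1$, $R=0$, $E=-3$ and $D(x)=\sin^{N_0}(\pi x_1)$, with $N_0\ge2$ even. There are $c,C>0$ such that for all $\la\ge1$ and all $\om$ with $\abs{\om}\le\la^{-1/N_0}$,
$$\int\log\abs{\la D-E}-\LE{1}(J_{\la,E},\om)\ge c\,\la^{-1/N_0},\qquad\text{while}\quad\eta_f(1/\mu)\le C\la^{-1/N_0}.$$
\end{proposition}

\begin{proof}
Put $w=\la D+3$. Then $\eta_f(1/\mu)=\int\log(1+1/w)\le\int1/w\le C\la^{-1/N_0}$.

The map $g\mapsto w-1/g(\cdot-\om)$ is a contraction on the set of continuous functions $g\ge2$. Its fixed point satisfies $2\le g\le w$ and
$$J_{\la,E}(x)\begin{bmatrix}g(x-\om)\\1\end{bmatrix}=g(x-\om)\begin{bmatrix}g(x)\\1\end{bmatrix}.$$
Since $\det J_{\la,E}=1$, it follows that $\LE{1}=\int\log g$. Hence
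$$\int\log w-\LE{1}=-\int\log\Big(1-\frac1{w(x)g(x-\om)}\Big)\,dx\ge\int\frac{dx}{w(x)\,w(x-\om)}.$$
The last integrand is bounded below by a positive constant on $\{\abs{x_1}\le\la^{-1/N_0}\}$.
\end{proof}

Finally, we turn to gaps between the Lyapunov exponents, a problem raised in the introduction of \cite{DK1}. Criteria for Diophantine frequencies were given in \cite{DK3}. The limiting argument used there now applies without the arithmetic condition.

\begin{corollary}
Let $\om$ be rationally independent, and let $A_\la$ be as in Theorem~\ref{main}, with $V$ fixed. Then
$$\lim_{\la\to\infty}\big(\LE{k}(A_\la,\om)-\log\la\big)=\LE{k}(V,\om)\quad\text{for }1\le k\le d.$$
In particular, if the exponents of $(V,\om)$ are distinct, then the $d$ largest exponents of $(A_\la,\om)$ are simple for all large $\la$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cont} to $\la^{-1}A_\la\to V\oplus0$.
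\end{proof}

The threshold in this corollary may depend on $\om$. When the rows of the cocycle have different orders of magnitude, we obtain a simplicity criterion that is uniform in $\om$.

\begin{corollary}
Let $V\in\Arho(\T^\nu,\Mat_m)$, and assume that none of its leading principal minors $\Delta_1,\dots,\Delta_m$ vanishes identically. Put $\Delta_0=1$. There are $\la_0,\kappa>0$, depending only on $V$, with the following property. Let $\la\ge\la_0$, and let $G={\rm diag}(\la_1,\dots,\la_m)$ have positive diagonal entries with $\la_k\ge\la\,\la_{k+1}$ for $k<m$. Then for all $\om\in\T^\nu$ and $1\le k\le m$,
$$\Big|\LE{k}(GV,\om)-\log\la_k-\int\log\frac{\abs{\Delta_k}}{\abs{\Delta_{k-1}}}\Big|\le\la^{-\kappa}.$$
In particular, consecutive exponents differ by at least $\log\la-C(V)$.
\end{corollary}

\begin{proof}
The cocycle $GV$ is conjugate to $G^{1/2}VG^{1/2}$ by a constant matrix. Let $P$ be the orthogonal projection of $\wedge_k\C^m$ onto the exterior product of the first $k$ coordinate vectors. The diagonal matrix $(\la_1\cdots\la_k)^{-1/2}\wedge_kG^{1/2}$ is within $\la^{-1/2}$ of $P$, and $P(\wedge_kV)P=\Delta_kP$. Hence
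$$\big\|(\la_1\cdots\la_k)^{-1}\wedge_k(G^{1/2}VG^{1/2})-\Delta_kP\big\|_\rho\le C\la^{-1/2}.$$
Theorem~\ref{rankone}, with $\la^{1/2}$ in place of $\la$, gives
$$\LS{k}(GV,\om)=\log(\la_1\cdots\la_k)+\int\log\abs{\Delta_k}+O(\la^{-\kappa/2})$$
uniformly in $\om$. Subtract the formulas for $k$ and $k-1$, and decrease $\kappa$.
\end{proof}

\end{document}
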